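\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
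\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\title[Short proofs for the $J$-equation on vector bundles]{Short proofs of the existence theorems for the $J$-equation on holomorphic vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C55; Secondary 53C07, 35A01}
\keywords{$J$-equation, holomorphic vector bundle, asymptotic $J$-stability, vortex bundle}

\begin{document}

\begin{abstract}
We give short proofs of Takahashi's theorems relating the $J$-equation on vector bundles over K\"ahler surfaces to stability. For asymptotically $J$-stable bundles, solutions are obtained from the ordinary implicit function theorem and the intermediate value theorem. For vortex bundles, a change of the unknown metric makes the reduced equation semilinear, and this also gives the exact range of parameters in which a $J$-Griffiths positive solution exists.
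\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $E$ be a holomorphic vector bundle of rank $r$ on a compact connected K\"ahler surface $(X,\omega)$, and suppose that
\begin{equation}\label{pos}
\ch_2(E)>0,\qquad [\omega]\cdot\ch_1(E)>0.
\end{equation}
Write $F_h$ for the curvature of a Hermitian metric $h$, normalized so that $\Tr F_h\in c_1(E)$. The {\it $J$-equation} is
\begin{equation}\label{J}
cF_h^2-\omega\wedge F_h=0,\qquad c:=\frac{[\omega]\cdot\ch_1(E)}{2\ch_2(E)}.
\end{equation}
For line bundles it goes back to Donaldson \cite{Don99} and Chen \cite{Che00}. Takahashi \cite{Tak21} introduced it in higher rank, as the small volume limit of the deformed Hermitian--Yang--Mills (dHYM) equation.

Most of \cite{Tak21} is devoted to two theorems which compare solvability with stability. One concerns large twists $E\otimes L^k$ \cite[Theorem 1.4]{Tak21}, and the other concerns vortex bundles \cite[Theorem 1.5]{Tak21}. In this paper we prove both by shorter arguments, the second in a stronger form. We also prove the rank-$2$ obstruction \cite[Theorem 1.2]{Tak21}, on which the second depends. No result of \cite{Tak21} is used. Its other theorems, on the moment map, projective spaces and the dHYM equation, have direct proofs there and are not revisited.

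\subsection{Main results}
The two positivity notions that appear below are recalled in Section \ref{sec:positivity}. We begin with the obstruction in rank $2$.

\begin{thm}\label{thm:rank2}
Suppose that $r=2$, that \eqref{pos} holds, and that \eqref{J} has a $J$-Griffiths positive solution. Then every holomorphic line subbundle $S\subset E$ satisfies
\[
\ch_2(S)\,\big([\omega]\cdot\ch_1(E)\big)\leq\big([\omega]\cdot\ch_1(S)\big)\,\ch_2(E).
\]
The inequality is strict if the second fundamental form of $S$ is non-zero, in particular if $E$ is indecomposable.
\end{thm}

Next, let $L$ be an ample line bundle and put $m:=[\omega]\cdot c_1(L)$, $d:=c_1(L)^2$. For a coherent sheaf $\cS$ of positive rank, a K\"ahler form $\eta$ and large $k$, set
\[
\mu_\eta(\cS):=\frac{[\eta]\cdot c_1(\cS)}{\rank\cS},\qquad
\varphi_k(\cS):=\frac{\ch_2(\cS\otimes L^k)}{[\omega]\cdot\ch_1(\cS\otimes L^k)}.
\]
If $E$ is {\it asymptotically $J$-stable}, then by definition each coherent subsheaf $\cS$ with $0<\rank\cS<r$ satisfies $\varphi_k(\cS)<\varphi_k(E)$ for all $k\geq k_0(\cS)$. (The definition in \cite{Tak21} also has a condition on subsheaves of rank $r$, which we do not need.) A bundle $E$ which is Mumford semistable for $\mu_\eta$ is {\it sufficiently smooth} if the direct sum $\Gr(E)$ of the stable quotients of a Jordan--H\"older filtration is locally free.

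\begin{thm}\label{thm:twist}
Suppose that $(2m\,c_1(L)-d[\omega])\cdot Y>0$ for all curves $Y\subset X$. Then there is a K\"ahler form $\chi\in c_1(L)$ such that
\begin{equation}\label{chi}
m\chi^2=d\,\omega\wedge\chi,\qquad \eta:=2m\chi-d\,\omega>0.
\end{equation}
Fix a metric $h_L$ on $L$ with curvature $\chi$ and Chern connection $D_L$. For any holomorphic vector bundle $E$ of rank $r$, the following hold.
\begin{enumerate}
\item $E\otimes L^k$ satisfies \eqref{pos} for large $k$.
\item Let $h_0$ be a metric on $E$. Let $D_k$ be integrable $h_0$-unitary connections, bounded in $C^1$, such that $D_k\otimes D_L^k$ solves the $J$-equation on $E\otimes L^k$. If a subbundle $S$ with $0<\rank S<r$ is holomorphic for every $D_k$, then $\varphi_k(S)\leq\varphi_k(E)$ for large $k$. The inequality is strict for those large $k$ for which $(E,D_k'')$ is indecomposable.
\item Suppose that $E$ is asymptotically $J$-stable and sufficiently smooth with respect to $\eta$, and that $\Gr(E)$ has at most two stable components. Then for all large $k$ the $J$-equation on $E\otimes L^k$ has a $J$-positive solution.
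\end{enumerate}
\end{thm}

To prove (3), we join $E$ to $\Gr(E)$ by a family of holomorphic structures with parameter $t$, and we keep $t$ independent of $\e=1/k$. The implicit function theorem solves the equation up to a single real number $\lambda(\e,t)$. Stability gives $\lambda(1/k,0)<0$, while the Gauss--Codazzi equation gives $\lambda(0,t)>0$ for $t>0$. So $\lambda(1/k,\cdot)$ has a zero.

Finally, let $L$ be a line bundle of degree $1$ on a compact connected Riemann surface $\Sigma$, and let $\omega_\Sigma\in c_1(L)$ be a K\"ahler form. Let $\omega_\FS\in c_1(\cO(1))$ be the Fubini--Study form on $\CP^1$. On $X=\Sigma\times\CP^1$ take $\omega=s\omega_\Sigma+\omega_\FS$ with $s>0$; pullbacks are omitted from the notation. For positive integers $r_1,r_2$, the {\it vortex bundle} is the smooth bundle
\[
E=E_1\oplus E_2,\qquad E_1=L^{r_1+1}\otimes\cO(2r_2),\qquad E_2=L^{r_1}\otimes\cO(2r_2+2).
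\]
Let $\phi$ be a non-zero holomorphic section of a line bundle $N$ of degree $1$ on $\Sigma$. It defines a holomorphic structure $E_\phi$ on $E$ in which $E_1$ is a holomorphic subbundle (Section \ref{sec:vortex}). The choice in \cite{Tak21} is $N=L$; allowing other $N$ covers the case $H^0(\Sigma,L)=0$ as well.

\begin{thm}\label{thm:vortex}
The vortex bundle has the following properties.
\begin{enumerate}
\item It satisfies \eqref{pos} for all $r_1,r_2,s$.
\item Give $E$ any holomorphic structure in which $E_1$ is a holomorphic subbundle. If there is a $J$-Griffiths positive solution of \eqref{J} for which $E_1$ has non-zero second fundamental form, then $s<\frac{r_1(r_1+1)}{2r_2(r_2+1)}$.
\item The bundle $E_\phi$ has a $J$-Griffiths positive solution of \eqref{J} if and only if
\begin{equation}\label{range}
\frac{r_1}{2r_2(2r_2+1)}<s<\frac{r_1(r_1+1)}{2r_2(r_2+1)}.
\end{equation}
In this range the solution can be taken $\SU(2)$-invariant.
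\end{enumerate}
\end{thm}

The existence statement in \cite[Theorem 1.5]{Tak21} has the same upper bound, but requires $r_2\geq2$ and
\[
s>\frac{(2r_1+1)\kappa_0+4r_1}{2(4r_2-\kappa_0)(2r_2+1)},
\]
where $\kappa_0\approx7.24$ is the positive root of $\kappa^3-2\kappa^2-28\kappa-72$. This bound exceeds the left side of \eqref{range}, which is its value at $\kappa_0=0$. Thus Theorem \ref{thm:vortex} contains that statement, and it confirms the suggestion in \cite{Tak21} that the lower bound there is not sharp.

\subsection{Relation to earlier work}
The setting of Theorem \ref{thm:twist} descends from Leung's work on Gieseker stability \cite{Leu97}. The proof of (3) in \cite{Tak21} follows Sektnan--Tipler \cite{ST20}; see also \cite{McC23}. It ties $t$ to a power of $\e$, constructs approximate solutions to high order, estimates a degenerating inverse of the linearization, and applies a quantitative implicit function theorem.

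Dervan--McCarthy--Sektnan \cite{DMS20} allow any number of components for the related $Z$-critical equations. The closest earlier work is that of Delloque \cite{Del25}, which generalizes \cite[Theorem 1.4]{Tak21} and builds on Buchdahl--Schumacher \cite{BS22} and Clarke--Tipler \cite{CT23}. It uses a deformed Kuranishi slice, a moment map on the slice, and the gradient flow of that moment map. Our first step, solving the equation modulo the cokernel of the linearization, is the classical Lyapunov--Schmidt reduction, which these papers also use. What differs is that the reduced problem is settled by two signs, so that no symplectic structure, flow or expansion is needed. This argument is specific to two components, and we do not recover the more general theorems of \cite{DMS20,Del25}.

The dimensional reduction on vortex bundles is due to Garc\'ia-Prada \cite{GP93}. It was adapted to the vector bundle Monge--Amp\`ere equation by Pingali \cite{Pin20}, and to \eqref{J} in \cite{Tak21}. The reduced equation is quadratic in the gradient. In \cite{Pin20,Tak21,Gho20} such equations are treated by the continuity method, with a maximum principle for the linearization and its adjoint and a blow-up argument for the gradient. Collins--Zhang \cite{CZ26} treat the dHYM equation on vortex bundles of higher rank by a priori estimates and degree theory. We instead remove the gradient term by a substitution of Cole--Hopf type. This device is known for generalized Chern--Simons vortices (see \cite{Han12}), although we do not know of an earlier use for the present equation. The barriers used afterwards are in the style of Kazdan--Warner \cite{KW74}.

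The necessary conditions come from the usual Chern--Weil computation for a subbundle, as in \cite{Leu97,Pin20,Tak21,KS24}. We only arrange it as a single identity. Obstructions from quotients over curves, such as the one behind our lower bound for $s$, were studied by Keller--Scarpa \cite{KS24}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation, proves the Chern--Weil identity, and lists the standard theorems that we use. Theorem \ref{thm:rank2} is proved in Section \ref{sec:rank2}. Theorems \ref{thm:twist} and \ref{thm:vortex} are proved in Sections \ref{sec:twist} and \ref{sec:vortex}, which are independent of each other.

\section{Preliminaries}\label{sec:prelim}
\subsection{Connections}
We write $F_D=\frac{\ii}{2\pi}D\circ D$ and $dd^c=\frac{\ii}{2\pi}\p\bp$. On a Hermitian bundle, a unitary connection $D=D'+D''$ is determined by $D''$, and it is {\it integrable} if $D''\circ D''=0$. Given $c\in\R$, a closed real $(1,1)$-form $\beta$ and a real $(2,2)$-form $\theta$, define
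\begin{equation}\label{PZ}
\begin{aligned}
\cP(D)&:=cF_D^2+\beta\wedge F_D+\theta\Id,\\
Z(\cS)&:=2c\ch_2(\cS)+[\beta]\cdot c_1(\cS)+\rank\cS\int_X\theta.
\end{aligned}
\end{equation}
Then $Z$ is additive in exact sequences, and $\int_X\Tr\cP(D)=Z(V)$ for any connection $D$ on a bundle $V$. The $J$-equation is the case $\beta=-\omega$, $\theta=0$, and its constant $c$ is characterized by $Z(E)=0$.

\subsection{Holomorphic subbundles}
Let $D$ be an integrable unitary connection on $E$ and $S$ a holomorphic subbundle. Identify $Q=E/S$ with $S^\perp$. Then $D=D_\oplus+B-B^*$, where $D_\oplus$ is the direct sum of the Chern connections of $S$ and $Q$, and $B\in\Omega^{0,1}(\Hom(Q,S))$. The form $-B^*$ is the second fundamental form, and $B=0$ exactly when $S^\perp$ is holomorphic. The Gauss--Codazzi equation reads
\begin{equation}\label{GC}
F_D=F_{D_\oplus}+\Gamma+\Xi,\qquad
\Gamma:=-\frac{\ii}{2\pi}\begin{pmatrix}B\wedge B^*&0\\0&B^*\wedge B\end{pmatrix},\qquad
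\Xi:=\frac{\ii}{2\pi}D_\oplus(B-B^*),
\end{equation}
where $\Xi$ is off-diagonal. Put $\sigma:=\Id_S\oplus(-\Id_Q)$. Both blocks of $\sigma\Gamma$ are semipositive. For any K\"ahler form $\eta$ there is $C>0$ such that
\begin{equation}\label{Gamma}
\eta\wedge\Tr(\sigma\Gamma)\geq C^{-1}|B|^2\eta^2,\qquad|\Gamma|\leq C|B|^2.
\end{equation}

\begin{lem}\label{lem:CW}
If $Z(E)=0$, then
\[
\int_X\Tr_S\cP(D)=Z(S)+\frac12\int_X\Tr\Big(\sigma\Gamma\wedge\big(\beta\Id+c(2F_D-\Gamma)\big)\Big),
\]
where $\Tr_S$ is the trace of the upper left block.
\end{lem}
\begin{proof}
The trace is cyclic on matrices of $2$-forms. Since $\sigma$ anticommutes with $\Xi$, we get $\Tr(\sigma\Xi^2)=0$. Terms linear in $\Xi$ are off-diagonal and also have zero trace. Hence
\[
\Tr(\sigma F_D^2)=\Tr\big(\sigma(F_{D_\oplus}+\Gamma)^2\big)=\Tr(\sigma F_{D_\oplus}^2)+\Tr\big(\sigma\Gamma\wedge(2F_D-\Gamma)\big),
\]
and so
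\[
\Tr(\sigma\cP(D))=\Tr(\sigma\cP(D_\oplus))+\Tr\Big(\sigma\Gamma\wedge\big(\beta\Id+c(2F_D-\Gamma)\big)\Big).
\]
Now integrate. Because $Z(E)=0$, the left side gives $2\int_X\Tr_S\cP(D)$, and the first term on the right gives $Z(S)-Z(Q)=2Z(S)$.
\end{proof}

\subsection{Positivity concepts}\label{sec:positivity}
Following \cite{Tak21}, a metric $h$ is {\it $J$-positive} if
\[
-\ii\Tr\big(c\,\xi\wedge F_h\wedge\xi^*+c\,F_h\wedge\xi\wedge\xi^*-\omega\wedge\xi\wedge\xi^*\big)>0
\]
for every non-zero $\End(E)$-valued $(0,1)$-form $\xi$ at every point. It is {\it $J$-Griffiths positive} if the $(1,1)$-form $h((2cF_h-\omega\Id)e,e)$ is positive for every non-zero vector $e$ in every fiber.

\subsection{Standard results}
Besides linear elliptic theory and the implicit function theorem in Banach spaces, we use the following.
\begin{itemize}
\item[(A)] On a projective surface, a real $(1,1)$-class with positive square and positive degree on all curves is K\"ahler \cite{DP04}. A K\"ahler class contains a K\"ahler form with any prescribed volume form of the right total mass \cite{Yau78}.
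\item[(B)] A bundle $V$ on a compact K\"ahler surface $(X,\eta)$ which is Mumford stable has a metric with $\eta\wedge F=\frac{\mu_\eta(V)}{[\eta]^2}\eta^2\Id$ \cite{Don85,UY86}. Such a bundle is simple, and a non-zero map between two such bundles of equal slope is an isomorphism \cite[Chapter 5]{Kob14}.
\item[(C)] A $C^{2,1/2}$ solution of a smooth nonlinear second order system is smooth if the linearization at that solution is elliptic \cite[Section 6.8]{Mor66}.
\item[(D)] Let $\Delta$ be the Laplacian of a closed manifold, with $\Delta u\leq0$ at a maximum of $u$, and let $\Phi(\cdot,u)$ be smooth in both variables. Suppose that smooth functions $u_-\leq u_+$ satisfy $\Delta u_-\geq\Phi(\cdot,u_-)$ and $\Delta u_+\leq\Phi(\cdot,u_+)$. Then $\Delta u=\Phi(\cdot,u)$ has a smooth solution \cite[Chapter V, Section 1]{SY94}.
\end{itemize}

\section{\texorpdfstring{$J$}{J}-stability in rank two}\label{sec:rank2}

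\begin{proof}[Proof of Theorem \ref{thm:rank2}]
Apply Lemma \ref{lem:CW} with $\beta=-\omega$ and $\theta=0$. As $S$ and $Q$ are line bundles, $\Gamma=\diag(\alpha,-\alpha)$, where $\alpha=-\frac{\ii}{2\pi}B\wedge B^*\geq0$. So $\sigma\Gamma=\alpha\Id$ and $\Tr\Gamma=0$, and the lemma gives
\[
Z(S)=-\frac12\int_X\alpha\wedge\Tr(2cF_h-\omega\Id).
\]
The form $\Tr(2cF_h-\omega\Id)$ is positive by $J$-Griffiths positivity. Hence $Z(S)\leq0$, with equality only if $B=0$, in which case $E$ splits. Multiplying $Z(S)=2c\ch_2(S)-[\omega]\cdot\ch_1(S)$ by $\ch_2(E)>0$ gives the stated inequality.
\end{proof}

\section{Sufficiently smooth bundles and asymptotic \texorpdfstring{$J$}{J}-stability}\label{sec:twist}
In this section we prove Theorem \ref{thm:twist}. The form $\chi$ is found as in \cite{Che00}. The class $2m\,c_1(L)-d[\omega]$ has square $d^2[\omega]^2>0$, so by (A) it contains a K\"ahler form $\eta$ with $\eta^2=d^2\omega^2$. Then $\chi:=(\eta+d\,\omega)/2m$ satisfies \eqref{chi}.

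\subsection{The twisted equation}
Part (1) follows from
\[
\ch_2(E\otimes L^k)=\tfrac12rdk^2+O(k),\qquad[\omega]\cdot\ch_1(E\otimes L^k)=rmk+O(1).
\]
For $\e$ near $0$, put
\[
\nu(\e):=\frac{rm+\e[\omega]\cdot c_1(E)}{rd+2\e\,c_1(L)\cdot c_1(E)+2\e^2\ch_2(E)},\qquad\eta_\e:=2\nu(\e)\chi-\omega.
\]
The constant in the $J$-equation on $E\otimes L^k$ is $c_k=\nu(1/k)/k$, and $\eta_0=\eta/d$. Define
\[
\cP_\e(D):=\e\nu(\e)F_D^2+\eta_\e\wedge F_D-\tau(\e)\chi^2\Id.
\]
Here $\tau(\e)$ is the number, smooth in $\e$, for which the associated invariant $Z_\e$ of \eqref{PZ} satisfies $Z_\e(E)=0$. At $\e=0$ we have
\begin{equation}\label{P0}
\cP_0(D)=\frac1d\Big(\eta\wedge F_D-\frac{\mu_\eta(E)}{d}\chi^2\Id\Big),\qquad
Z_0(\cS)=\frac{\rank\cS}{d}\big(\mu_\eta(\cS)-\mu_\eta(E)\big).
\end{equation}
At $\e=1/k$ we have
\[
\cP_{1/k}(D)=c_k(F_D+k\chi\Id)^2-\omega\wedge(F_D+k\chi\Id).
\]
Indeed, by \eqref{chi} the two sides differ by a constant multiple of $\chi^2\Id$, and on both sides the trace has integral zero. Thus $\cP_{1/k}(D)=0$ is the $J$-equation for $D\otimes D_L^k$. Moreover, since $2c_k=1/\varphi_k(E)$,
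\begin{equation}\label{sign}
Z_{1/k}(\cS)=\frac{[\omega]\cdot\ch_1(\cS\otimes L^k)}{\varphi_k(E)}\big(\varphi_k(\cS)-\varphi_k(E)\big),
\end{equation}
and the first factor is positive for large $k$. Letting $k\to\infty$ and using \eqref{P0}, we see that an asymptotically $J$-stable bundle is Mumford semistable with respect to $\eta$.

\begin{proof}[Proof of Theorem \ref{thm:twist} (2)]
Apply Lemma \ref{lem:CW} to $\cP_{1/k}$, $D_k$ and $S$. The forms $F_{D_k}$ and $B_k$, and hence $\Gamma_k$, are uniformly bounded. Also $c_k\to0$ and $\eta_{1/k}\to\eta/d$. So \eqref{Gamma} gives a constant $\delta>0$ such that, for large $k$,
\[
0\geq Z_{1/k}(S)+\delta\int_X|B_k|^2\eta^2.
\]
By \eqref{sign}, $\varphi_k(S)\leq\varphi_k(E)$. Equality forces $B_k=0$, and then $(E,D_k'')$ splits.
\end{proof}

\subsection{Reduction to one real equation}
Now let $E$ be as in (3). If $E$ is Mumford stable, put $V_1=E$ and $V_2=0$. Otherwise there is an exact sequence
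\[
0\to V_1\to E\to V_2\to0
\]
of holomorphic vector bundles, with $V_1,V_2$ Mumford stable of slope $\mu_\eta(E)$. In that case asymptotic $J$-stability, \eqref{sign} and additivity give
\begin{equation}\label{ZV}
Z_{1/k}(V_1)<0<Z_{1/k}(V_2)\quad\text{for large }k.
\end{equation}
In particular, $V_1\not\cong V_2$.

By (B), each $V_i$ has a Hermitian--Einstein metric. Multiply it by $e^{-u}$, where
\[
\eta\wedge dd^cu=\mu_\eta(E)\Big(\frac{\chi^2}{d}-\frac{\eta^2}{[\eta]^2}\Big);
\]
this is solvable because the right side has integral zero. Identify $E$ smoothly with $V_1\oplus V_2$. Let $h_0$ be the direct sum of these metrics and $D_0$ the direct sum of their Chern connections. Then $\cP_0(D_0)=0$, and the holomorphic structure of $E$ is $\bp_E=D_0''+\gamma$ with $\gamma\in\Omega^{0,1}(\Hom(V_2,V_1))$.

Let $\pi_i$ be the projection onto $V_i$, and let $\sigma=\pi_1-\pi_2$. By (B), the Hermitian endomorphisms killed by $D_0''$ form the space $K:=\R\pi_1+\R\pi_2$. Let $K^\perp$ be its orthogonal complement among Hermitian endomorphisms for the inner product $\int_X\Tr(uv)\chi^2$. Let $\Pi$ be the orthogonal projection onto $K^\perp$.

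For $t\in\R$ and a small Hermitian endomorphism $v=(v_{ij})$, let $D(t,v)$ be the $h_0$-unitary connection with
\[
D(t,v)''=(\Id+w)^{-1}\circ(D_0''+t\gamma)\circ(\Id+w),\qquad
w:=\begin{pmatrix}v_{11}/2&v_{12}\\0&v_{22}/2\end{pmatrix}.
\]
Note that $w+w^*=v$. These connections are integrable. Since $w$ is triangular, {\it $V_1$ is a holomorphic subbundle for every $D(t,v)$.} For $t\neq0$, conjugation by $\pi_1+t\pi_2$ turns $\bp_E$ into $D_0''+t\gamma$, so $D(t,v)''$ is isomorphic to $\bp_E$.

\begin{lem}\label{lem:IFT}
For $(\e,t)$ in a square centered at $(0,0)$ there are smooth connections $D_{\e,t}=D(t,v(\e,t))$, bounded and continuous in $(\e,t)$ for the $C^1$ norm, with the following properties.
\begin{enumerate}
\item $\cP_\e(D_{\e,t})=0$ if and only if $\lambda(\e,t):=\int_X\Tr_{V_1}\cP_\e(D_{\e,t})$ vanishes.
\item $D_{\e,0}$ is block diagonal.
\end{enumerate}
\end{lem}
\begin{proof}
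Consider the smooth map
\[
\Psi(\e,t,v):=\Pi\big(\cP_\e(D(t,v))/\chi^2\big)
\]
from a neighborhood of the origin in $\R^2\times(K^\perp\cap C^{2,1/2})$ to $K^\perp\cap C^{0,1/2}$. It vanishes at the origin.

The first variation of $F_{D(0,v)}$ at $v=0$ is $\frac{\ii}{2\pi}(D_0'D_0''w-D_0''D_0'w^*)$. Since $\eta\wedge F_{D_0}$ is scalar, $\eta\wedge(D_0'D_0''+D_0''D_0')$ vanishes on endomorphisms. Using $w+w^*=v$, we find that the derivative of $\cP_0(D(0,v))/\chi^2$ at $v=0$ is
\[
\cL v=\frac{\ii}{2\pi d}\,\frac{\eta\wedge D_0'D_0''v}{\chi^2}.
\]
This is a Laplace type operator on Hermitian endomorphisms. Integration by parts gives
\[
\int_X\Tr(u\,\cL v)\chi^2=-\frac{\ii}{2\pi d}\int_X\eta\wedge\Tr\big((D_0''u)^*\wedge D_0''v\big),
\]
so $\cL$ is self-adjoint with kernel $K$. It is therefore an isomorphism from $K^\perp\cap C^{2,1/2}$ to $K^\perp\cap C^{0,1/2}$. The implicit function theorem gives a locally unique solution $v(\e,t)$ of $\Psi=0$, continuous in $(\e,t)$, with $v(0,0)=0$.

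The equation $\Psi=0$ says that
\[
\cP_\e(D_{\e,t})=(\lambda_1\pi_1+\lambda_2\pi_2)\chi^2
\]
for some constants $\lambda_1,\lambda_2$. After shrinking the square, the linearization of this system in $v$ is close to $\cL$ and hence elliptic. So $v(\e,t)$ is smooth by (C). We have $\lambda=d\,\lambda_1\rank V_1$, and $Z_\e(E)=0$ gives $\lambda_1\rank V_1+\lambda_2\rank V_2=0$. This proves (1).

Conjugation by $\sigma$ fixes $D_0$ and $K$, and it commutes with the map $v\mapsto w$. Hence $\Psi(\e,0,\sigma v\sigma)=\sigma\Psi(\e,0,v)\sigma$. By uniqueness, $v(\e,0)=\sigma v(\e,0)\sigma$, which proves (2).
\end{proof}

\subsection{Existence of solutions}
\begin{proof}[Proof of Theorem \ref{thm:twist} (3)]
Fix a small $t_0>0$. We claim that for all large $k$ there is $t_k\in(0,t_0)$ with $\lambda(1/k,t_k)=0$. If $V_2=0$, this is clear because $\lambda=Z_\e(E)=0$. Suppose that $V_2\neq0$. We evaluate $\lambda$ at two points by applying Lemma \ref{lem:CW} to $S=V_1$.

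At $(1/k,0)$ the connection is block diagonal, so $B=0$. By \eqref{ZV},
\[
\lambda(1/k,0)=Z_{1/k}(V_1)<0.
\]
At $(0,t_0)$ we have $B\neq0$. Otherwise $V_2$ would be a holomorphic subbundle for a structure isomorphic to $\bp_E$, and it would destabilize $E$ by \eqref{ZV} and \eqref{sign}. The quadratic term of $\cP_0$ is absent and $Z_0(V_1)=0$, so \eqref{Gamma} gives
\[
\lambda(0,t_0)=\frac1{2d}\int_X\eta\wedge\Tr(\sigma\Gamma)>0.
\]
By continuity, $\lambda(1/k,t_0)>0$ for large $k$. The claim now follows from the intermediate value theorem.

Put $D_k:=D_{1/k,t_k}$. Then $\cP_{1/k}(D_k)=0$ by Lemma \ref{lem:IFT}. Since $t_k\neq0$, there is a holomorphic isomorphism from $(E,D_k'')$ to $E$. Transporting $h_0$ by it and tensoring with $h_L^k$, we obtain a smooth solution of the $J$-equation on $E\otimes L^k$.

The form in the definition of $J$-positivity is, for $D_k\otimes D_L^k$,
\[
-\ii\,\eta_{1/k}\wedge\Tr(\xi\wedge\xi^*)-\ii\,c_k\Tr\big(\xi\wedge F_{D_k}\wedge\xi^*+F_{D_k}\wedge\xi\wedge\xi^*\big).
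\]
It is positive for all $\xi\neq0$ once $k$ is large, because $\eta_{1/k}\to\eta/d>0$, $c_k\to0$, and $F_{D_k}$ is bounded.
\end{proof}

\section{Vortex bundles}\label{sec:vortex}
In this section we prove Theorem \ref{thm:vortex}. We first define $E_\phi$. Put $M:=L^{r_1+1}\otimes N^{-1}$. It has degree $r_1$, so we may identify $E_2$ smoothly with $M\otimes\cO(2r_2+2)$. Then $\Hom(E_2,E_1)=N\otimes\cO(-2)$.

View $\omega_\FS$ as a $(0,1)$-form with values in $K_{\CP^1}=\cO(-2)$. It is parallel and $\SU(2)$-invariant. Let $\zeta$ be a constant multiple of it such that $-\frac{\ii}{2\pi}\zeta\wedge\zeta^*=\omega_\FS$. We let $E_\phi$ be the extension of $M\otimes\cO(2r_2+2)$ by $E_1$ given by the $\bp$-closed form $\phi\otimes\zeta$. Since $[\zeta]\neq0$ in $H^1(\CP^1,\cO(-2))$, the extension splits over a fiber $\{q\}\times\CP^1$ exactly when $\phi(q)=0$. As $\deg N=1$, this happens at exactly one point $q_0$.

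\subsection{Necessary conditions}
Put $\ell:=2r_1r_2+r_1+r_2$. Then
\[
\ch_2(E)=2\ell>0,\qquad[\omega]\cdot\ch_1(E)=2r_1+1+2s(2r_2+1)=4c\ell>0,
\]
which proves (1). Set
\[
a:=2r_1+1-\frac sc,\qquad b:=2r_2+1-\frac1{2c},\qquad\kappa:=\frac{s}{2c^2}.
\]
For the $J$-equation, $Z(E_1)=4c(r_1+1)r_2-(r_1+1+2sr_2)$. Substituting the above value of $4c\ell$, we obtain
\begin{equation}\label{ab}
\begin{aligned}
ab&=1+\kappa,\\
2c\ell(b-1)&=2sr_2(2r_2+1)-r_1,\\
c\ell(a-b)&=r_1(r_1+1)-2sr_2(r_2+1)=-\ell Z(E_1).
\end{aligned}
\end{equation}
In particular, {\it the condition \eqref{range} is equivalent to $1<b<a$.}

Under the hypothesis of (2), Theorem \ref{thm:rank2} gives $Z(E_1)<0$. By \eqref{ab}, this proves (2).

Suppose now that $E_\phi$ has a $J$-Griffiths positive solution. The extension does not split, so (2) applies and $b<a$. Over $\{q_0\}\times\CP^1$ we have $E_\phi=\cO(2r_2)\oplus\cO(2r_2+2)$, so $Q=\cO(2r_2)$ is a quotient bundle there. By \eqref{GC}, the curvature $F_Q$ of the quotient metric is at least the corresponding diagonal block of the curvature of $E_\phi$. Hence $2cF_Q>\omega_\FS$. Integration gives $4cr_2>1$, that is, $b>1$. So \eqref{range} is necessary.

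\subsection{Dimensional reduction}
From now on we assume that $1<b<a$. For a metric $h$ on $N$, put
\[
x:=|\phi|_h^2,\qquad y:=1-x,\qquad\rho:=\frac{\ii}{2\pi}D'\phi\wedge(D'\phi)^*\geq0.
\]
Since $\phi$ is holomorphic,
\begin{equation}\label{Weitz}
dd^cx=\rho-xF_h,\qquad\frac{\ii}{2\pi}\p x\wedge\bp x=x\rho.
\end{equation}
The {\it $J$-vortex equation} of \cite{Tak21} can be written as
\begin{equation}\label{vortex}
(b^2-y^2)F_h=y(\rho+\kappa\omega_\Sigma),\qquad x\leq1.
\end{equation}

\begin{lem}\label{lem:reduction}
A smooth solution $h$ of \eqref{vortex} yields an $\SU(2)$-invariant, $J$-Griffiths positive solution of \eqref{J} on $E_\phi$.
\end{lem}
\begin{proof}
As $0\leq y\leq1<b$, we can define positive forms on $\Sigma$ by
\begin{equation}\label{G12}
G_1:=\frac{\rho+\kappa\omega_\Sigma}{2(b-y)},\qquad G_2:=\frac{\rho+\kappa\omega_\Sigma}{2(b+y)}.
\end{equation}
Then \eqref{vortex} says that $G_1-G_2=F_h$. Adding $(b-y)G_1$ and $(b+y)G_2$ and using \eqref{Weitz}, we get
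\[
b(G_1+G_2)=\rho+\kappa\omega_\Sigma+yF_h=\kappa\omega_\Sigma+F_h+dd^cx.
\]
So $\int_\Sigma(G_1+G_2)=(\kappa+1)/b=a$, and therefore $\int_\Sigma G_2=(a-1)/2=r_1-\frac{s}{2c}$. Hence $M$ has a metric $h_M$ with curvature $G_2+\frac{s}{2c}\omega_\Sigma$.

Let $H$ be the direct sum metric on $E_1\oplus E_2$ induced by $h\otimes h_M$, $h_M$ and the Fubini--Study metrics. It is $\SU(2)$-invariant, and $B=\phi\otimes\zeta$. At a given point, choose unitary frames and coordinates $z_1$ on $\Sigma$ and $z_2$ on $\CP^1$ such that $\omega_\Sigma=\frac{\ii}{2\pi}dz_1\wedge d\bar z_1$ and $\zeta=d\bar z_2$. Write $D'\phi=p\,dz_1$, so that $\rho=|p|^2\omega_\Sigma$. In \eqref{GC} we have $\Gamma=\diag(x,-x)\,\omega_\FS$. Since $\zeta$ is parallel,
\[
G:=F_H-\frac{\omega}{2c}\Id=
\begin{pmatrix}
G_1+(b-y)\omega_\FS&\frac{\ii}{2\pi}p\,dz_1\wedge d\bar z_2\\[2pt]
\frac{\ii}{2\pi}\bar p\,dz_2\wedge d\bar z_1&G_2+(b+y)\omega_\FS
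\end{pmatrix}.
\]
The product of a diagonal and an off-diagonal entry is zero, and the product of the two off-diagonal entries is $-\rho\wedge\omega_\FS$. By \eqref{G12},
\[
G^2=\diag\big(2(b-y)G_1-\rho,\ 2(b+y)G_2-\rho\big)\wedge\omega_\FS
=\kappa\,\omega_\Sigma\wedge\omega_\FS\Id=\frac{\omega^2}{4c^2}\Id.
\]
This is the equation \eqref{J}.

For a non-zero vector $e=(e_1,e_2)$, the form $H(Ge,e)$ is represented by a Hermitian matrix with the positive diagonal entries
\[
\frac{|p|^2+\kappa}{2}\Big(\frac{|e_1|^2}{b-y}+\frac{|e_2|^2}{b+y}\Big),\qquad(b-y)|e_1|^2+(b+y)|e_2|^2,
\]
and with off-diagonal entries of modulus $|pe_1e_2|$. By the Cauchy--Schwarz inequality, the product of the diagonal entries is at least $\frac12(|p|^2+\kappa)|e|^4>|pe_1e_2|^2$. So the matrix is positive definite, and $H$ is $J$-Griffiths positive.
\end{proof}

\subsection{Removing the gradient term}
Define smooth functions on the interval $(1-b,1+b)\supset[0,2]$ by
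\[
R(x):=\sqrt{b^2-(1-x)^2},\qquad
\psi(x):=\int_0^x\Big(\frac{R(t)}{R(0)}-1\Big)\frac{dt}{t},\qquad
T(x):=xe^{\psi(x)}.
\]
Then $1+x\psi'=R/R(0)$ and $T'=e^\psi R/R(0)>0$. So $T$ is a diffeomorphism onto its image, with $T(0)=0$. Choose a smooth function $f\colon\R\to\R$ such that
\begin{equation}\label{f}
f(T(x))=\frac{\kappa(1-x)}{R(0)R(x)}\quad(0\leq x\leq2),\qquad f<0\ \text{on }(T(1),\infty).
\end{equation}
By \eqref{ab} and $1<b<a$,
\begin{equation}\label{f0}
f(0)=\frac{ab-1}{b^2-1}>1.
\end{equation}

\begin{lem}\label{lem:transform}
Suppose that a smooth metric $\hat h$ on $N$ satisfies
\begin{equation}\label{semilinear}
F_{\hat h}=f(|\phi|_{\hat h}^2)\,\omega_\Sigma.
\end{equation}
Then $x:=T^{-1}(|\phi|_{\hat h}^2)$ is a smooth function with values in $[0,1]$, and $h:=e^{-\psi(x)}\hat h$ solves \eqref{vortex}.
\end{lem}
\begin{proof}
At a maximum point of $|\phi|_{\hat h}^2$ we have $F_{\hat h}=-dd^c\log|\phi|_{\hat h}^2\geq0$. By \eqref{semilinear} and \eqref{f}, it follows that $|\phi|_{\hat h}^2\leq T(1)$ everywhere. So $x$ is well defined and smooth, and $|\phi|_h^2=e^{-\psi(x)}T(x)=x$. Using \eqref{Weitz} and $R'=y/R$, we compute
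\[
F_{\hat h}=F_h-dd^c\psi(x)=(1+x\psi')F_h-(\psi'+x\psi'')\rho
=\frac{R^2F_h-y\rho}{R(0)R}.
\]
By \eqref{semilinear} and \eqref{f}, this equals $\kappa y\,\omega_\Sigma/(R(0)R)$. Since $R^2=b^2-y^2$, we obtain \eqref{vortex}.
\end{proof}

\begin{lem}\label{lem:barrier}
The equation \eqref{semilinear} has a smooth solution.
\end{lem}
\begin{proof}
Let $h_N$ be a metric on $N$ with curvature $\omega_\Sigma$, and define $\Delta$ by $dd^cu=(\Delta u)\omega_\Sigma$. For $\hat h=e^{-u}h_N$, the equation becomes
\[
1+\Delta u=f(|\phi|_{h_N}^2e^{-u}).
\]
By \eqref{f0}, every sufficiently large constant $u_+$ is a supersolution.

By \eqref{f}, the number $A:=\sup_{[0,\infty)}f$ is finite. Choose a smooth function $j\geq0$ with $\int_\Sigma j\,\omega_\Sigma=1$ and $j\geq A$ on a small open neighborhood $U$ of the zero $q_0$ of $\phi$. Solve $1+\Delta u_0=j$, and put $u_-:=u_0-C$. For large $C$ we have $u_-\leq u_+$, and $|\phi|_{h_N}^2e^{-u_-}>T(1)$ outside $U$. Then
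\[
1+\Delta u_-=j\geq f(|\phi|_{h_N}^2e^{-u_-}).
\]
This holds on $U$ because $j\geq A$, and outside $U$ because the right side is negative. So $u_-$ is a subsolution, and (D) applies.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:vortex}]
It remains only to show that \eqref{range} is sufficient. Lemma \ref{lem:barrier} solves \eqref{semilinear}, and Lemma \ref{lem:transform} turns this into a solution of \eqref{vortex}. Lemma \ref{lem:reduction} then gives the required metric on $E_\phi$.
\end{proof}

\end{document}
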